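\documentclass[11pt]{amsproc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\on}{\operatorname}
\newcommand{\bfJ}{{\boldsymbol J}}
\newcommand{\ttS}{\mathtt S}
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mL}{\mathcal L}
\newcommand{\mK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fil}{\on{fil}}
\newcommand{\sym}{\on{sym}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\As}{\on{As}}
\newcommand{\cha}{\on{char}}
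\newcommand{\BC}{\mathsf{BC}}

\begin{document}
\title{A short proof of two theorems on vector-valued twisted conjugation
invariant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of the freeness theorem and the determinant formula of
Xiao and Zhu for vector-valued twisted conjugation invariant functions on a
simply-connected semisimple group. The formula is obtained in every
characteristic.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply-connected semisimple group over an algebraically closed
field $k$, with maximal torus $T$ and root system $\Phi$. To a finite
dimensional representation $V$ of $G$ one attaches the space
\[
\bfJ(V)=\{f:G\to V \text{ regular}\mid f(gxg^{-1})=g\cdot f(x)\},
\]
which is a module over the ring $\bfJ$ of class functions. Replacing $G$ by
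its Vinberg monoid or by its asymptotic cone gives modules $\bfJ_+(V)$ and
$\bfJ_0(V)$ over rings $\bfJ_+$ and $\bfJ_0$ (see \S\ref{SS:filtration}).
Xiao and Zhu \cite{XZ} proved two main theorems about these modules, and the
purpose of this note is to give simpler proofs of both. In the first, $V(0)$
is the zero weight space.

\begin{thm}\label{T:intro free}
If $V$ has a good filtration, then $\bfJ(V)$, $\bfJ_+(V)$ and $\bfJ_0(V)$ are
free of rank $\dim V(0)$ over $\bfJ$, $\bfJ_+$ and $\bfJ_0$. When $\cha k=0$,
a good basis of $V(0)$ \emph{(\S\ref{SS:basis})} determines a basis of each of
these modules.
\end{thm}

The model for this statement is Kostant's theorem for Lie algebras \cite{Ko}.
The freeness of $\bfJ(V)$ is due to Richardson \cite{Ri} in characteristic
zero and to Donkin (\cite{Do2} and the appendix to \cite{XZ}) in general. The
proof in \cite{XZ} passes to the associated graded ring of $k[G]$, as did
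Baumann's proof of Richardson's theorem \cite{Ba}; see also \cite{JL} for
quantum groups. We use the same degeneration. Its difficult step is the
existence of good bases, which was proved by Mathieu \cite{Ma2} and which
\cite{Ba,XZ} derive from canonical bases or from the geometric Satake
correspondence. We replace this step by a Koszul complex. The fundamental
principal minors cut out a complete intersection in $G/B\times G/B^-$, and the
terms of their Koszul complex are acyclic by Kempf's vanishing theorem and the
tensor product theorem for good filtrations. Good bases come out as a
by-product.

\medskip
The second theorem concerns the pairing $\bfJ(V)\otimes\bfJ(V^*)\to\bfJ$
obtained by pairing values. Its determinant is an element of $\bfJ$, well
defined up to $k^\times$ and determined by its restriction to $T$.

\begin{thm}\label{T:intro det}
If $V$ and $V^*$ have good filtrations, then the determinant of the pairing
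restricts on $T$ to
\[
c\prod_{\al\in\Phi}(e^\al-1)^{\zeta_\al},\qquad c\in k^\times,\quad
\zeta_\al=\sum_{j\geq1}\dim V(j\al).
\]
\end{thm}

In \cite{XZ} characteristic two is excluded; here it is allowed. As in
\cite[\S6.1]{XZ}, the problem is to find the determinant of the restriction of
$\bfJ(V)$ to $T$. In characteristic zero we read off its order of vanishing at
a point from leading Taylor coefficients along the stabilizer of that point.
This is an infinitesimal form of Luna's slice method \cite{Lu}, and it leaves
only the powers of a binary quadratic form to be considered. Reduction to rank
one is a familiar tool for such restriction maps; see \cite{Br,KNV,Bal}. We
then reach positive characteristic by lifting a basis to the Witt vectors.

\medskip
Both theorems are proved in \cite{XZ} for the twisted conjugation
$c_\tau(g)(x)=gx\tau(g)^{-1}$ by an arbitrary automorphism $\tau$ of $G$, and
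we work in the same generality; see Theorems~\ref{T:free} and \ref{T:det}. The
twisted case is where the present method saves the most. We need no theory of
twisted regular elements, no Grothendieck--Springer resolution, and no separate
calculation for the outer automorphism of $\on{SL}_3$. No result of \cite{XZ}
is used. Besides textbook material, the inputs are the facts (A)--(D) stated
below.

The Koszul argument occupies \S\ref{S:Koszul}. We deduce the freeness theorem
in \S\ref{S:free} and compute the determinant in \S\ref{S:det}.

\subsection*{Notations and conventions}
Fix a pinning $(B,T,\{E_\al\}_{\al\in\Delta})$ of $G$. Let $B^-$ be the
opposite Borel subgroup, $W$ the Weyl group, and $w_0$ its longest element.
Write $\XX\supset\XX^+$ for the weights and the dominant weights, $\omega_\al$
for the fundamental weights, and $\omega_I=\sum_{\al\in I}\omega_\al$ for
$I\subset\Delta$. Put $\rho=\omega_\Delta$ and $\mu^*=-w_0\mu$, and write
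$\la\preceq\mu$ if $\mu-\la\in\NN\Delta$. A weight $\la$ is also regarded as a
character of $B$ and of $B^-$, and $e^\la$ is the corresponding function on
$T$. Representations denoted by $V$ are finite dimensional, with weight spaces
$V(\xi)$.

Any automorphism of $G$ has the form $\tau=\on{Int}(h)\circ\sigma$ with
$\sigma$ preserving the pinning. Right translation by $h$ carries $c_\tau$ to
$c_\sigma$ and preserves the filtration of \S\ref{SS:filtration}. So we fix a
pinned automorphism $\sigma$, and from now on $G$ acts on itself by
$c_\sigma$. We put $\sigma\la=\la\circ\sigma^{-1}$. Since $\sigma$ permutes
the basis $\{\omega_\al\}$ of $\XX$, the group $T^\sigma$ is a torus with
character group $\XX/(\sigma-1)\XX$. Thus
\[
V^{T^\sigma}=\bigoplus_{\xi\in(\sigma-1)\XX}V(\xi),\qquad\text{and we put }
r_V=\dim V^{T^\sigma}.
\]

Let $\ttS_\nu=\{s\in k[G]\mid s(hb)=\nu(b)^{-1}s(h),\ b\in B^-\}$, the space
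of sections of a line bundle on $G/B^-$. A \emph{good filtration} is a
filtration whose quotients are of the form $\ttS_\nu$. We use the following
standard facts.
\begin{itemize}
\item[(A)] The module $\ttS_\nu$ is zero unless $\nu$ is dominant. For
dominant $\nu$, its character is given by Weyl's formula and
$\on{End}_G\ttS_\nu=k$. The line bundle has no higher cohomology if $\nu+\rho$
is dominant \cite[II.2.6, 2.8, 4.5, 5.4(a), 5.10]{Ja}.
\item[(B)] A tensor product of modules with good filtrations has a good
filtration \cite{Ma1}. If $N$ has a good filtration, then $H^i(G,N)=0$ for
$i>0$, and $\dim(\ttS_{\mu^*}\otimes N)^G$ is the coefficient of
$\on{ch}\ttS_\mu$ when $\on{ch}N$ is expanded in Weyl characters
\cite[II.4.13, 4.16]{Ja}.
\end{itemize}

\section{Invariant sections on a product of flag varieties}\label{S:Koszul}

In this section $V$ has a good filtration. The automorphism $\sigma$ plays no
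role.

\subsection{The module of invariant sections}
For $\mu,\nu\in\XX$, let $\mL(\mu,\nu)$ be the line bundle on
$Y=G/B\times G/B^-$ with space of sections
\[
R(\mu,\nu)=\{s\in k[G\times G]\mid s(gb,hb')=\mu(b)\nu(b')^{-1}s(g,h),\
b\in B,\ b'\in B^-\}\cong\ttS_{\mu^*}\otimes\ttS_\nu .
\]
Let $G$ act diagonally, and put
\[
M(\mu,\nu)=(R(\mu,\nu)\otimes V)^G,\qquad
M_\xi=\bigoplus_{\nu}M(\nu+\xi,\nu),\qquad M=\bigoplus_\xi M_\xi .
\]
We call $s(1,1)$ the \emph{value} of $s\in M(\mu,\nu)$. It lies in
$V(\mu-\nu)$, and it determines $s$ because the $G$-orbit of the base point is
dense in $Y$.

For $\al\in\Delta$, let $v$ be a highest weight vector of $\ttS_{\omega_\al}$,
and let $\varphi$ be the linear form with $\varphi(v)=1$ that kills the other
weight spaces. Then
\[
x_\al(g,h)=\varphi(h^{-1}gv)
\]
is an invariant element of $R(\omega_\al,\omega_\al)$ with $x_\al(1,1)=1$.
Multiplication by these elements makes each $M_\xi$ a graded module over the
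polynomial ring $P=k[x_\al:\al\in\Delta]$. For
$\la=\sum n_\al\omega_\al\in\XX^+$ we write $x^\la=\prod x_\al^{n_\al}$.

\begin{prop}\label{P:Koszul}
The $P$-module $M_\xi$ is free and has a homogeneous basis. The values of the
members of any homogeneous basis form a basis of $V(\xi)$.
\end{prop}

\subsection{Proof of Proposition~\ref{P:Koszul}}
Put $r=|\Delta|$. The locus in $Y$ where $h^{-1}g\in B^-wB$ has codimension
$\ell(w)$. On this locus $x_\al$ is nonzero if $w\omega_\al=\omega_\al$, that
is, if $s_\al$ does not occur in a reduced expression of $w$. Hence the common
zeros of the $r$ sections $x_\al$ lie in strata with $\ell(w)\geq r$. As $Y$
is smooth, their Koszul complex
\begin{equation}\label{E:Koszul}
0\to\mK_r\to\cdots\to\mK_1\to\mK_0,\qquad
\mK_j=\bigoplus_{I\subset\Delta,\ |I|=j}
\mL(\mu-\omega_I,\nu-\omega_I)\otimes V,
\end{equation}
is exact at $\mK_j$ for all $j\geq1$. It is $G$-equivariant.

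Suppose that $\mu$ and $\nu$ are dominant. Then $\mu-\omega_I+\rho$ and
$\nu-\omega_I+\rho$ are dominant, so $H^{>0}(Y,\mK_j)=0$ by (A) and the
K\"unneth formula. Moreover $H^0(Y,\mK_j)$ has a good filtration, so it has no
higher $G$-cohomology, by (B). A left exact functor preserves the exactness of
a sequence of the shape \eqref{E:Koszul} whose terms are acyclic for it,
because the images of the differentials are then acyclic by induction from the
left. Applying this first to $H^0(Y,-)$ and then to $(-)^G$, we find that the
complex with terms
\[
\bigoplus_{|I|=j}M(\mu-\omega_I,\nu-\omega_I)
\]
is exact in degrees $j\geq1$. If $\mu$ or $\nu$ is not dominant, all these
terms are zero.

These complexes are the graded pieces of the Koszul complex of the $P$-module
$M$. So $\on{Tor}_1^P(M_\xi,k)=0$. The grading of $M_\xi$ is bounded below, so
by the graded Nakayama lemma $M_\xi$ is free with a homogeneous basis.

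Let $m_i\in M(\nu_i+\xi,\nu_i)$ be such a basis. Then $M(\nu+\xi,\nu)$ has the
$k$-basis $\{x^{\nu-\nu_i}m_i\mid\nu-\nu_i\in\XX^+\}$, and $x^{\nu-\nu_i}m_i$
has the same value as $m_i$. When all $\langle\nu,\al^\vee\rangle$ are large,
Weyl's formula gives
$\on{ch}(\ttS_\nu\otimes V)=\sum_\eta\dim V(\eta)\on{ch}\ttS_{\nu+\eta}$. So
$\dim M(\nu+\xi,\nu)=\dim V(\xi)$ by (B), and the injective value map
$M(\nu+\xi,\nu)\to V(\xi)$ is bijective. Letting $\nu$ grow proves the second
assertion. \qed

\section{Vector-valued twisted conjugation invariant functions}\label{S:free}

\subsection{The filtration on $k[G]$}\label{SS:filtration}
A finite set $\pi\subset\XX^+$ is \emph{saturated} if it contains every
dominant weight lying below one of its members. Let $k[G]_\pi$ be the span of
the matrix coefficients of all representations whose dominant weights lie in
$\pi$. These subspaces exhaust $k[G]$ and are stable under left and right
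translation. The following is due to Donkin and Koppinen \cite{Do1,Kop}; see
\cite[II.4.20, II.A.15]{Ja}.
\begin{itemize}
\item[(C)] If $\mu$ is maximal in $\pi$, then
$k[G]_\pi/k[G]_{\pi\setminus\{\mu\}}\cong\ttS_{\mu^*}\boxtimes\ttS_\mu$ under
left and right translation.
\end{itemize}
For $\mu\in\XX$ put $\pi(\mu)=\{\la\in\XX^+\mid\la\preceq\mu\}$ and
$\fil_\mu=k[G]_{\pi(\mu)}$, so that
$\fil_\la\cdot\fil_\mu\subset\fil_{\la+\mu}$. As in \cite[\S3.2]{XZ}, the
Vinberg monoid $V_G$ and the asymptotic cone $\As_G$ are defined by
\[
k[V_G]=\bigoplus_{\mu\in\XX}\fil_\mu\cdot z^\mu,\qquad
k[\As_G]=\bigoplus_{\mu\in\XX}\Big(\fil_\mu\Big/\sum_{\la\prec\mu}\fil_\la\Big),
\]
where the $z^\mu$ are formal symbols with $z^\la z^\mu=z^{\la+\mu}$. Both
rings inherit the action $c_\sigma$. We set
\[
\bfJ(V)=(k[G]\otimes V)^G,\qquad \bfJ_+(V)=(k[V_G]\otimes V)^G,\qquad
\bfJ_0(V)=(k[\As_G]\otimes V)^G,
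\]
and write $\bfJ,\bfJ_+,\bfJ_0$ when $V=k$. We also put
$\bfJ_\pi(V)=(k[G]_\pi\otimes V)^G$.

Let $\mu$ be maximal in $\pi$. The \emph{symbol} of $f\in k[G]_\pi$ is the
function on $G\times G$ given by
\[
\sym_\mu(f)(g,h)=\text{the coefficient of $e^\mu$ in the function }
t\mapsto f(gt\sigma(h)^{-1})\text{ on }T.
\]
For $f\in\fil_\la$ and $f'\in\fil_\mu$ we have
$\sym_{\la+\mu}(ff')=\sym_\la(f)\sym_\mu(f')$, since leading coefficients
multiply.

\begin{lem}\label{L:symbol}
The symbol gives an exact sequence of $G$-modules
\[
0\to k[G]_{\pi\setminus\{\mu\}}\to k[G]_\pi\to R(\mu,\sigma^{-1}\mu)\to0 .
\]
It induces an equivariant isomorphism of algebras
$k[\As_G]\cong\bigoplus_{\mu\in\XX^+}R(\mu,\sigma^{-1}\mu)$.
\end{lem}
\begin{proof}
Let $f(x)=\varphi(xv)$ be a matrix coefficient of a module $N$ whose dominant
weights lie in $\pi$. Then
$\sym_\mu(f)(g,h)=\varphi(g\on{pr}_\mu\sigma(h)^{-1}v)$, where $\on{pr}_\mu$ is
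the projection to $N(\mu)$. No weight of $N$ is $\succ\mu$, so
$b\on{pr}_\mu=\mu(b)\on{pr}_\mu$ for $b\in B$ and
$\on{pr}_\mu b'=\mu(b')\on{pr}_\mu$ for $b'\in B^-$. Hence
$\sym_\mu(f)\in R(\mu,\sigma^{-1}\mu)$. The formula also shows that $\sym_\mu$
is nonzero and kills $k[G]_{\pi\setminus\{\mu\}}$.

The map $\sym_\mu$ is equivariant when $G\times G$ acts on $G$ by
$x\mapsto gx\sigma(h)^{-1}$. By (C) it induces a nonzero endomorphism of
$\ttS_{\mu^*}\boxtimes\ttS_{\sigma^{-1}\mu}$, which is an isomorphism by (A)
for $G\times G$. This proves exactness.

Comparing the sequences for $\pi(\mu)\subset\pi$ gives
$k[G]_\pi=\fil_\mu+k[G]_{\pi\setminus\{\mu\}}$, so
$k[G]_\pi=\sum_{\la\in\pi}\fil_\la$ by induction. Therefore
$\sum_{\la\prec\mu}\fil_\la=k[G]_{\pi(\mu)\setminus\{\mu\}}$ for every
$\mu\in\XX$, and the last assertion follows.
\end{proof}

In particular, by (B), each $k[G]_\pi$ has a good filtration for the action
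$c_\sigma$.

\subsection{Freeness}

\begin{thm}\label{T:free}
If $V$ has a good filtration, then $\bfJ_0(V)$, $\bfJ(V)$ and $\bfJ_+(V)$ are
free of rank $r_V$ over the polynomial rings $\bfJ_0$, $\bfJ$ and $\bfJ_+$.
\end{thm}
\begin{proof}
By Lemma~\ref{L:symbol}, $\bfJ_0(V)=\bigoplus_\nu M(\sigma\nu,\nu)$. For $V=k$,
Proposition~\ref{P:Koszul} gives $M=P$. So $\bfJ_0$ is the polynomial ring in
the elements $x^{\omega_I}$, where $I$ runs over the $\sigma$-orbits in
$\Delta$. Its monomials are the $x^\la$ with
$\la\in\XX^{+,\sigma}=\bigoplus_I\NN\omega_I$.

For general $V$, choose a homogeneous $P$-basis
$m_i\in M(\nu_i+\xi_i,\nu_i)$ of $\bigoplus_{\xi\in(\sigma-1)\XX}M_\xi$. By
Proposition~\ref{P:Koszul} it has $r_V$ members, and their values $b_i$ form a
basis of $V^{T^\sigma}$. The solutions of $\sigma\nu-\nu=\xi_i$ form a coset
of $\bigoplus_I\ZZ\omega_I$, on which the condition $\nu-\nu_i\in\XX^+$ is a
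lower bound for each coordinate separately. So the solutions satisfying this
condition form a set $\nu_i'+\XX^{+,\sigma}$. Therefore the elements
\[
\bar f_i=x^{\nu_i'-\nu_i}m_i\in M(\mu_i,\sigma^{-1}\mu_i),\qquad
\mu_i=\sigma\nu_i',
\]
form a basis of $\bfJ_0(V)$ over $\bfJ_0$.

By Lemma~\ref{L:symbol} and (B), for $\mu$ maximal in $\pi$ the sequence
\[
0\to\bfJ_{\pi\setminus\{\mu\}}(V)\to\bfJ_\pi(V)\to M(\mu,\sigma^{-1}\mu)\to0
\]
is exact. Choose $f_i\in\bfJ_{\pi(\mu_i)}(V)$ with symbol $\bar f_i$, and
$\chi_I\in\bfJ_{\pi(\omega_I)}(k)$ with symbol $x^{\omega_I}$. For
$\la=\sum n_I\omega_I$ put $\chi^\la=\prod\chi_I^{n_I}$. The symbol of
$\chi^\la f_i$ is $x^\la\bar f_i$, so induction on $|\pi|$ shows that
\begin{equation}\label{E:basis}
\{\chi^\la f_i\mid\la\in\XX^{+,\sigma},\ \la+\mu_i\in\pi\}\quad
\text{is a $k$-basis of }\bfJ_\pi(V).
\end{equation}
Take the union over $\pi$, first for the trivial module and then for $V$. We
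see that $\bfJ$ is the polynomial ring in the $\chi_I$, and that the $f_i$ are
a basis of $\bfJ(V)$ over it.

Finally, \eqref{E:basis} shows that
$\bfJ_+(V)=\bigoplus_\mu\bfJ_{\pi(\mu)}(V)z^\mu$ has the $k$-basis
$\chi^\la f_iz^{\la+\mu_i+\gamma}$, with $\la\in\XX^{+,\sigma}$ and
$\gamma\in\NN\Delta$. So $\bfJ_+$ is the polynomial ring in the
$\chi_Iz^{\omega_I}$ and the $z^\al$ ($\al\in\Delta$), and the $f_iz^{\mu_i}$
are a basis of $\bfJ_+(V)$ over it.
\end{proof}

The definition of the symbol, taken at $g=h=1$, gives
\begin{equation}\label{E:leading}
f_i|_T=e^{\mu_i}b_i+(\text{lower terms}),\qquad
\chi^\la|_T=e^\la+(\text{lower terms}),
\end{equation}
where ``lower'' refers to $\prec$. In particular, the restriction
$\bfJ\to k[T]$ is injective.

\begin{rmk}\label{R:exact}
By (B), the functors $\bfJ$, $\bfJ_+$ and $\bfJ_0$ preserve short exact
sequences of modules with good filtrations. They also commute with increasing
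unions. So freeness persists for infinite dimensional modules with an
ascending good filtration.
\end{rmk}

\subsection{Construction of the basis}\label{SS:basis}
Here $\cha k=0$. A basis of $V(\xi)$ is \emph{good} if, for every
$\al\in\Delta$ and $j\geq0$, the kernel of $E_\al^j$ on $V(\xi)$ is spanned by
part of it. The construction below is that of \cite[\S4.4]{XZ}.

\begin{prop}
Good bases exist. A choice of a good basis of $V(\xi)$ for each
$\xi\in(\sigma-1)\XX$ determines bases of $\bfJ_0(V)$, $\bfJ(V)$ and
$\bfJ_+(V)$.
\end{prop}
\begin{proof}
Let $\nu$ be dominant. By Frobenius reciprocity,
$M(\mu,\nu)=\on{Hom}_B(\ttS_\nu^*\otimes k_\mu,V)$, and the value map is
evaluation on a lowest weight vector of $\ttS_\nu^*$. Over the nilradical of
$\on{Lie}B$, this vector generates $\ttS_\nu^*$, with defining relations
$E_\al^{\langle\nu,\al^\vee\rangle+1}$ for $\al\in\Delta$. So we have the
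classical isomorphism of \cite{PRV}, given by the value map:
\begin{equation}\label{E:PRV}
M(\nu+\xi,\nu)\cong\{v\in V(\xi)\mid
E_\al^{\langle\nu,\al^\vee\rangle+1}v=0\text{ for all }\al\in\Delta\}.
\end{equation}
Taking all but one of the coordinates of $\nu$ large, we see that the values
of a homogeneous basis of $M_\xi$ form a good basis.

Conversely, for a member $b$ of a good basis, put
$\nu_b=\sum_\al\max\{j\mid E_\al^jb\neq0\}\,\omega_\al$, and let
$m_b\in M(\nu_b+\xi,\nu_b)$ be the element with value $b$. The right side of
\eqref{E:PRV} is spanned by the $b$ with $\nu-\nu_b\in\XX^+$. So the $m_b$
form a homogeneous basis of $M_\xi$. Apply the proof of Theorem~\ref{T:free}
to this basis. The only remaining choice is that of the lifts $f_i$, and the
Peter--Weyl decomposition gives a unique $G\times G$-equivariant section of
each symbol map.
\end{proof}

\section{The determinant of the pairing
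\texorpdfstring{$\bfJ(V)\otimes\bfJ(V^*)\to\bfJ$}{}}\label{S:det}

\subsection{Main results}
Let $\mO\subset\Phi$ be a $\sigma$-orbit. Put $\al_\mO=\sum_{\al\in\mO}\al$
and $\fg_\mO=\bigoplus_{\al\in\mO}\fg_\al$, and let $\epsilon_\mO$ be the
scalar by which $\sigma^{|\mO|}$ acts on $\fg_\mO$. Since $\Ad(t)\sigma$
permutes the root spaces in $\fg_\mO$ cyclically,
\[
p_\mO(t):=\det\big(1-\Ad(t)\sigma\mid\fg_\mO\big)
=1-\epsilon_\mO\,e^{\al_\mO}(t),\qquad t\in T.
\]
All $\al\in\mO$ have the same restriction to $T^\sigma$, and we put
\[
\zeta_\mO(V)=\sum_{j\geq1}\dim V|_{T^\sigma}(j\al).
\]
In the terminology of \cite[\S5.1]{XZ}, $\mO$ is of \emph{type $\BC^+$} if
$\al_\mO=\al_{\mO'}$ for some orbit $\mO'$ with $|\mO'|=2|\mO|$. All other
orbits are of type $\mathsf A$ or $\BC^-$. The next theorem is
\cite[Theorem~6.1.2]{XZ}, without the restriction on $\cha k$.

\begin{thm}\label{T:det}
Assume that $V$ and $V^*$ have good filtrations. Up to a factor in $k^\times$,
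the determinant of the pairing $\bfJ(V)\otimes\bfJ(V^*)\to\bfJ$ restricts on
$T$ to
\[
\prod_{\mO\subset\Phi}p_\mO^{\zeta_\mO(V)}
=\pm\prod_{\mO\text{ not of type }\BC^+}(e^{\al_\mO}-1)^{\zeta_\mO(V)}
\prod_{\mO\text{ of type }\BC^+}(e^{\al_\mO}+1)^{\zeta_\mO(V)}.
\]
\end{thm}

The two products agree because of the following well-known sign rule (cf.\
\cite[\S8]{St}). For a $\sigma$-stable subset $I\subset\Delta$, let $\Phi_I$
be the subsystem spanned by $I$, and $w_I$ the longest element of its Weyl
group. It commutes with $\sigma$.

\begin{lem}\label{L:sign}
We have $\epsilon_\mO=-1$ if $\mO$ is of type $\BC^+$, and $\epsilon_\mO=1$
otherwise.
\end{lem}
\begin{proof}
The representative of $w_I$ given by the pinning does not depend on a reduced
expression \cite[\S9.3]{Sp}, so it is fixed by $\sigma$. Thus replacing $\mO$
by $w_I\mO$ changes neither $\epsilon_\mO$ nor the type. Using $w_0$, we may
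assume that $\mO$ is positive. There is a $\sigma$-orbit $I\subset\Delta$ such
that $\langle\al_\mO,\beta^\vee\rangle>0$ for all $\beta\in I$. Unless
$\mO\subset\Phi_I$, the orbit $w_I\mO$ is positive and
$w_I\al_\mO\prec\al_\mO$. By induction we may assume that
$\mO\subset\Phi_I^+$. Then any orbit with the same sum also lies in
$\Phi_I^+$.

The diagram of $I$ is a forest on whose vertices $\sigma$ acts transitively.
So it consists of copies of $\mathsf A_1$ or of copies of $\mathsf A_2$. The
orbit $I$ is not of type $\BC^+$, and $\epsilon_I=1$ since $\sigma$ is pinned.
The only other orbit in $\Phi_I^+$ occurs in the $\mathsf A_2$ case. It
consists of the roots $\beta+\beta'$ with $\beta,\beta'\in I$ adjacent, and it
is of type $\BC^+$. For this orbit, $\sigma^{|\mO|}$ exchanges $E_\beta$ and
$E_{\beta'}$, so it negates $[E_\beta,E_{\beta'}]$.
\end{proof}

The torus $T^\sigma$ fixes every point of $T$, so each $f\in\bfJ(V)$ maps $T$
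into $V^{T^\sigma}$. Suppose that $V$ has a good filtration. Choose a basis
$f_1,\dots,f_n$ of $\bfJ(V)$, where $n=r_V$, and a basis of $V^{T^\sigma}$,
and put
\[
D_V=\det(f_1|_T,\dots,f_n|_T)\in k[T],\qquad
\Pi_V=\prod_{\mO\subset\Phi^+}p_\mO^{\zeta_\mO(V)}.
\]
Since $\bfJ^\times=k^\times$, the function $D_V$ is well defined up to
$k^\times$. For the bases $f_i$ and $b_i$ in \eqref{E:leading}, it equals
$e^{\sum\mu_i}$ plus lower terms. So $D_V\neq0$.

\begin{prop}\label{P:D}
If $V$ has a good filtration, then $D_V=ce^\la\,\Pi_V$ for some $c\in k^\times$
and $\la\in\XX$.
\end{prop}

We prove this in \S\ref{SS:char0} and \S\ref{SS:charp}. We first deduce the
theorem from it.

\begin{proof}[Proof of Theorem~\ref{T:det}]
The spaces $V^{T^\sigma}$ and $(V^*)^{T^\sigma}$ are dual, so the determinant
restricts on $T$ to $D_VD_{V^*}$, up to $k^\times$. We have
$\zeta_\mO(V^*)=\zeta_{-\mO}(V)$. By Lemma~\ref{L:sign}, $p_\mO$ and
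$p_{-\mO}$ differ by a unit of $k[T]$. So Proposition~\ref{P:D} gives
\[
D_VD_{V^*}=ce^\la\prod_{\mO\subset\Phi}p_\mO^{\zeta_\mO(V)},
\]
and it remains to show that $\la=0$.

Let $\dot w\in N_G(T)$ represent an element $w\in W$ commuting with $\sigma$.
Then $c_\sigma(\dot w)$ preserves $T$ and fixes the left side, which is the
restriction of an element of $\bfJ$. It also fixes the product, because
$p_{w\mO}(\dot wt\sigma(\dot w)^{-1})=p_\mO(t)$ by the definition of $p_\mO$,
and $\zeta_{w\mO}(V)=\zeta_\mO(V)$. Hence it fixes $e^\la$. Taking
$\dot w\in T$ gives $\sigma\la=\la$. Taking $w=w_I$ for a $\sigma$-orbit
$I\subset\Delta$ gives $w_I\la=\la$. As $w_I(I)=-I$, it follows that
$\sum_{\beta\in I}\langle\la,\beta^\vee\rangle=0$. The terms of this sum are
equal, so $\la=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:D} in characteristic zero}
\label{SS:char0}
Fix $t\in T$, and let $\theta$ be the automorphism
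$g\mapsto t\sigma(g)t^{-1}$. The stabilizer of $t$ is $H=G^\theta$, with Lie
algebra $\fh=\fg^\theta$. The element $t\sigma$ of
$G\rtimes\langle\sigma\rangle$ is semisimple, since a power of it lies in $T$
and $\cha k=0$. So the following classical results apply.
\begin{itemize}
\item[(D)] The fixed group of a semisimple automorphism of a simply-connected
semisimple group is connected and reductive \cite[Theorem~8.1]{St}. The
$G$-conjugacy class of a semisimple element normalizing $G$ is closed
\cite[Theorem~9.2]{Bo}.
\end{itemize}
For a regular function $f$ on $G$ with values in $V$, let
$\hat f(X)=f(\exp(X)t)$, viewed as a formal power series in $X\in\fh$.

\begin{lem}\label{L:Taylor}
For $f\in\bfJ(V)$, every homogeneous term of $\hat f$ is an $H$-equivariant
map $\fh\to V$. Conversely, if $\phi:\fh\to V$ is $H$-equivariant and
homogeneous of degree $m$, then there is $f\in\bfJ(V)$ with
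$\hat f=\phi+(\text{terms of degree}>m)$.
\end{lem}
\begin{proof}
The first assertion holds because $h\exp(X)t\sigma(h)^{-1}=\exp(\Ad(h)X)t$ for
$h\in H$.

For the second, let $\mathcal I\subset k[G]$ be the ideal of the orbit
$C\cong G/H$ of $t$, which is closed and smooth. Identify $T_tG$ with $\fg$ by
right translation. Then $T_tC=(1-\theta)\fg$, and this is complementary to
$\fh$ since $\theta$ is semisimple. So the normal bundle of $C$ is
$G\times^H\fh$. The space $\mathcal I^m/\mathcal I^{m+1}$ consists of the
sections of the $m$th symmetric power of the conormal bundle. Hence taking the
degree $m$ term of $\hat f$ gives an isomorphism
\[
(\mathcal I^m/\mathcal I^{m+1}\otimes V)^G\cong(\Sym^m\fh^*\otimes V)^H .
\]
By complete reducibility, $(\mathcal I^m\otimes V)^G\subset\bfJ(V)$ surjects
onto the left side.
\end{proof}

The units of $k[T]$ are the functions $ce^\la$. So it suffices to show that
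$D_V$ and $\Pi_V$ have the same multiplicity at every $t$ outside a closed
subset of codimension at least two. We may therefore assume that the $\al_\mO$
with $p_\mO(t)=0$ are all proportional.

Under translation by $y\sigma(y)^{-1}$ with $y\in T$, the function $\Pi_V$ is
invariant and $D_V$ is multiplied by $\det(y\mid V^{T^\sigma})$. Since
$\ft=\on{Lie}T$ is the direct sum of $\ft^\sigma$ and $(1-\sigma)\ft$, the two
multiplicities at $t$ are the orders of the power series $D_V(\exp(X)t)$ and
$\Pi_V(\exp(X)t)$ in $X\in\ft^\sigma$.

We have $\fh=\ft^\sigma\oplus\bigoplus_\mO\fg_\mO^\theta$, where
$\fg_\mO^\theta$ is a line if $p_\mO(t)=0$ and is zero otherwise. The torus
$T^\sigma$ acts on $\fg_\mO$ by the restriction of any $\al\in\mO$. This
character is nontrivial, because the sum of the positive coroots is a
cocharacter of $T^\sigma$. Thus $T^\sigma$ is a maximal torus of $H$, and the
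roots of $H$ correspond bijectively to the orbits with $p_\mO(t)=0$. By our
assumption on $t$, the group $H$ has semisimple rank at most one.

If $H=T^\sigma$, then $\Pi_V(t)\neq0$. Lemma~\ref{L:Taylor} with $m=0$ shows
that evaluation at $t$ maps $\bfJ(V)$ onto $V^{T^\sigma}$, so $D_V(t)\neq0$ as
well.

Otherwise $p_\mO(t)=0$ for exactly one positive orbit $\mO$, and the roots of
$H$ are $\pm a$, where $a=\al|_{T^\sigma}$ for $\al\in\mO$. We also write $a$
for its differential. As $p_\mO(\exp(X)t)=1-\exp(|\mO|a(X))$, the multiplicity
of $\Pi_V$ is $\zeta_\mO(V)$.

Decompose $V$ into irreducible $H$-modules. If a summand has a weight in
$\ZZ a$, then the center $\ker a$ of $H$ acts trivially on it, so it is a
representation of $H/\ker a\cong\on{PGL}_2$. These summands are therefore of
the form $V_j=\Sym^{2m_j}k^2$, with weights $-m_ja,\dots,m_ja$, each of
multiplicity one. Their zero weight vectors $v_j$ form a basis of
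$V^{T^\sigma}$. So there are $n$ of them, and
\[
\sum_{j=1}^n m_j=\zeta_\mO(V).
\]
We now bound the order of $D_V(\exp(X)t)$ from both sides.

For $d<m_j$, the weight $m_ja$ does not occur in $\Sym^d\fh^*$. So there is no
nonzero equivariant map $\fh\to V_j$ of degree $d$. By Lemma~\ref{L:Taylor},
the $V_j$-component of every $\hat f_i$ has order at least $m_j$. Hence the
$j$th row of the matrix defining $D_V$ has order at least $m_j$, and the
determinant has order at least $\sum m_j$.

In the other direction, the quotient of $\fh$ by its center is the space
$\Sym^2k^2$ of binary quadratic forms. Raising a form to the power $m_j$ gives
an equivariant map $\phi_j:\fh\to V_j$ of degree $m_j$. After rescaling,
$\phi_j(X)=a(X)^{m_j}v_j$ for $X\in\ft^\sigma$. By Lemma~\ref{L:Taylor} there
are $g_j\in\bfJ(V)$ such that $\hat g_j$ has lowest term $\phi_j$. Then
\[
\det(\hat g_1(X),\dots,\hat g_n(X))=a(X)^{\sum m_j}+(\text{higher terms}),
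\qquad X\in\ft^\sigma .
\]
The $g_j$ are $\bfJ$-linear combinations of the $f_i$, so this series is
divisible by $D_V(\exp(X)t)$. The order of the latter is therefore exactly
$\sum m_j=\zeta_\mO(V)$. \qed

\subsection{Proof of Proposition~\ref{P:D} in positive characteristic}
\label{SS:charp}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of modules with good
filtrations. By Remark~\ref{R:exact}, a basis of $\bfJ(V')$ together with lifts
of a basis of $\bfJ(V'')$ is a basis of $\bfJ(V)$. The resulting matrix is
block triangular, so $D_V=D_{V'}D_{V''}$. Clearly $\Pi_V=\Pi_{V'}\Pi_{V''}$. We
may therefore assume that $V=\ttS_\nu$.

Let $\La$ be the ring of Witt vectors of $k$, and $K$ its field of fractions.
The pinned group $G$ and the automorphism $\sigma$ come from the Chevalley
group scheme $G_\La$. The module $V$ is the reduction of a $G_\La$-module
$V_\La$ that is finite free over $\La$, namely the dual of an integral Weyl
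module \cite[II.8.3]{Ja}. Put $V_K=V_\La\otimes K$. The spaces $K[G]_\pi$ and
$\bfJ_\pi(V_K)$ are defined as before, and they commute with extension of
scalars to an algebraic closure $\overline K$.

\begin{lem}\label{L:lift}
The $\La$-module $\bfJ_\pi(V_\La):=(\La[G]\otimes V_\La)\cap\bfJ_\pi(V_K)$ is
a lattice in $\bfJ_\pi(V_K)$, and reduction identifies
$\bfJ_\pi(V_\La)\otimes k$ with $\bfJ_\pi(V)$.
\end{lem}
\begin{proof}
Put $L=\La[G]\cap K[G]_\pi$. It has finite rank and embeds in the coordinate
ring of the big cell, which is a free $\La$-module. So $L$ is a lattice in
$K[G]_\pi$. It is stable under translations and $\La[G]/L$ is torsion free, so
$L\otimes k$ is a submodule of $k[G]$ with the same weights as $K[G]_\pi$.
Hence $L\otimes k\subset k[G]_\pi$. Equality holds because both sides have
dimension $\sum_{\mu\in\pi}(\dim\ttS_\mu)^2$, by (A) and (C).

Now $\bfJ_\pi(V_\La)=(L\otimes V_\La)^{G_\La}$ is a lattice in
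$\bfJ_\pi(V_K)$, and the quotient of $L\otimes V_\La$ by it is torsion free.
So its reduction embeds in $\bfJ_\pi(V)$. The modules $k[G]_\pi\otimes V$ and
$\overline K[G]_\pi\otimes V_{\overline K}$ have good filtrations and the same
character. By (B) their invariants have the same dimension, so the embedding
is onto.
\end{proof}

Using the lemma for $V$ and for the trivial module, lift the elements $f_i$
and $\chi_I$ of \eqref{E:basis} to $\tilde f_i\in\bfJ_{\pi(\mu_i)}(V_\La)$ and
$\tilde\chi_I\in\bfJ_{\pi(\omega_I)}(\La)$. By \eqref{E:basis} and Nakayama's
lemma, the products $\tilde\chi^\la\tilde f_i$ with $\la+\mu_i\in\pi$ form a
basis of $\bfJ_\pi(V_\La)$, for every $\pi$. Hence the $r_V$ elements
$\tilde f_i$ generate $\bfJ(V_{\overline K})$ over the invariant ring. By
Theorem~\ref{T:free} they are a basis.

Let $\widetilde D\in\La[T]$ be the determinant of the $\tilde f_i|_T$ with
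respect to a basis of $\bigoplus_{\xi\in(\sigma-1)\XX}V_\La(\xi)$. It reduces
to $D_V$. By Lemma~\ref{L:sign}, the products $\Pi_V$ and $\Pi_{V_K}$ are the
images of a single element $\Pi\in\ZZ[\XX]$, in which $e^0$ has coefficient
$1$. By \S\ref{SS:char0},
\[
\widetilde D=ce^\la\,\Pi\qquad\text{with }c\in\overline K{}^\times .
\]
The constant $c$ is the coefficient of $e^\la$ in $\widetilde D$, so it lies
in $\La$. Reduction gives $D_V=\bar ce^\la\,\Pi_V$, and $\bar c\neq0$ because
$D_V\neq0$. This proves Proposition~\ref{P:D}, and with it
Theorem~\ref{T:det}. \qed

\begin{thebibliography}{KNV}

\bibitem[Bal]{Bal} M. Balagovi\'c, \emph{Chevalley restriction theorem for
vector-valued functions on quantum groups}, arXiv:1004.0371.

\bibitem[Bau]{Ba} P. Baumann, \emph{Canonical bases and the conjugating
representation of a semisimple group}, Pacific J. Math. \textbf{206} (2002),
25--37.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Grad.
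Texts in Math. 126, Springer, 1991.

\bibitem[Br]{Br} A. Broer, \emph{The sum of generalized exponents and
Chevalley's restriction theorem for modules of covariants}, Indag. Math.
(N.S.) \textbf{6} (1995), 385--396.

\bibitem[Do1]{Do1} S. Donkin, \emph{On Schur algebras and related algebras,
I}, J. Algebra \textbf{104} (1986), 310--328.

\bibitem[Do2]{Do2} S. Donkin, \emph{On conjugating representations and adjoint
representations of semisimple groups}, Invent. Math. \textbf{91} (1988),
137--145.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups},
2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem[JL]{JL} A. Joseph and G. Letzter, \emph{Separation of variables for
quantized enveloping algebras}, Amer. J. Math. \textbf{116} (1994), 127--177.

\bibitem[KNV]{KNV} S. Khoroshkin, M. Nazarov and E. Vinberg, \emph{A
generalized Harish-Chandra isomorphism}, Adv. Math. \textbf{226} (2011),
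1168--1180.

\bibitem[Kop]{Kop} M. Koppinen, \emph{Good bimodule filtrations for coordinate
rings}, J. London Math. Soc. (2) \textbf{30} (1984), 244--250.

\bibitem[Kos]{Ko} B. Kostant, \emph{Lie group representations on polynomial
rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France
\textbf{33} (1973), 81--105.

\bibitem[Ma1]{Ma1} O. Mathieu, \emph{Filtrations of $G$-modules}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{23} (1990), 625--644.

\bibitem[Ma2]{Ma2} O. Mathieu, \emph{Good bases for $G$-modules}, Geom.
Dedicata \textbf{36} (1990), 51--66.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. (2) \textbf{85} (1967), 383--429.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{The conjugating representation of a
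semisimple group}, Invent. Math. \textbf{54} (1979), 229--245.

\bibitem[Sp]{Sp} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed.,
Progr. Math. 9, Birkh\"auser, 1998.

\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[XZ]{XZ} L. Xiao and X. Zhu, \emph{On vector-valued twisted
conjugation invariant functions on a group}, with an appendix by S. Donkin,
in: Representations of reductive groups, Proc. Sympos. Pure Math. 101, Amer.
Math. Soc., 2019; arXiv:1802.05299.

\end{thebibliography}
\end{document}
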